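\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Inscribed Parallelograms and a Lower Bound of $0.24$\\ for Moser's Worm Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the area of a convex set that contains three parallelograms, and we apply the estimate to Moser's worm problem. We show that every convex universal cover for curves of unit length has area greater than $0.24$. The best earlier bound, $0.239$, was obtained by a computer-assisted subdivision. The proof given here can be checked with a pocket calculator, and it uses only convex curves.
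\end{abstract}

\section{Introduction}

A \emph{worm} is a plane curve of length one, and a \emph{universal cover} is a set that contains a congruent copy of every worm. Moser's worm problem asks how small the area of such a set can be. Throughout this paper covers are convex, and congruences may include reflections.

On the side of upper bounds, Panraksa and Wichiramala \cite{PW} proved that a $30\dg$ sector of radius one, with area $\pi/12=0.2617\ldots$, is a universal cover. The smallest cover known to us is Keller's quadrilateral of area $0.24633\ldots$ \cite{Ke}.

Lower bounds have come from placing a few worms together. Wetzel \cite{We} obtained $0.2194$ from a segment and the \emph{broadworm} of Schaer \cite{Sc}. Khandhawit and Sriswasdi \cite{KS} obtained $0.227498$ from a segment, a triangle and a square. Khandhawit, Pagonakis and Sriswasdi \cite{KPS} reached $0.232239$ with a segment, a triangle, a rectangle and the broadworm. In 2026, Mazur \cite{Ma} reported $0.237436$ by means of mixed areas (we quote this from \cite{Ke,Kh}), and Keller \cite{Ke} proved $0.239$ by a computer-assisted analysis of four polygonal worms. Keller also found a placement of those four worms whose convex hull has area about $0.23944$, so they cannot give much more.

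We prove that every convex universal cover has area greater than $0.24$. We keep the segment, the triangle and the broadworm, as well as the method of \cite{KPS} of reducing the problem to inequalities between angles. Two ideas are added.

\begin{itemize}
\item If a cover is very narrow in some direction, then a flat-topped variant of the broadworm must lie almost parallel to that direction. This forces extra area, which can be measured without knowing the translations of the worms.
\item Keller uses one U-shaped worm with splayed legs. We let the splay vary continuously. In a cover of small area each such worm lies in one of two kinds of position. By connectedness some worm lies in both, and we show that this is impossible.
\end{itemize}

Section 2 contains the area estimates for parallelograms. In Section 3 we describe the worms and prove the lower bound, which is Theorem \ref{main}.

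\section{Estimating the area of a convex set containing parallelograms}

In this section $K$ is a compact convex set in the plane and $\mu(K)$ is its area. We write $e_\theta=(\cos\theta,\sin\theta)$, and $u\times v$ for the determinant of two vectors. The segment from $0$ to $u$ is denoted by $[u]$, so the Minkowski sum $[u]+[v]$ is a parallelogram. Directions of lines are taken modulo $180\dg$.

\begin{defin}
The \emph{width of $K$ across the direction $\theta$} is the distance between the two supporting lines of $K$ parallel to $e_\theta$. We denote it by $w(\theta)$.
\end{defin}

We use the mixed area $V(\cdot,\cdot)$ of nonempty compact convex sets \cite[Chapter 5]{Sch}. It is symmetric. In each argument it is translation invariant, monotone under inclusion, and additive under Minkowski sums. Moreover, for $r\ge0$,
\[
V(K,K)=\mu(K),\qquad 2V(K,[re_\theta])=r\,w(\theta),\qquad 2V([u],[v])=|u\times v|.
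\]

The first lemma is a form of the estimates in Section 2 of \cite{KPS}. Its derivation from mixed areas is known; see \cite{Ma} and \cite[Lemma 1.6]{Kh}.

\begin{lem}\label{one}
If $r,s\ge0$ and $K$ contains a translate of $[re_\theta]+[se_\phi]$, then
\[
2\mu(K)\ge r\,w(\theta)+s\,w(\phi).
\]
\end{lem}

\begin{proof}
We have $V(K,K)\ge V(K,[re_\theta]+[se_\phi])=V(K,[re_\theta])+V(K,[se_\phi])$.
\end{proof}

The next lemma combines three parallelograms. Nothing is assumed about their relative positions.

\begin{lem}\label{three}
Let $0\le t\le r$ and $0\le s\le h$. Suppose that $K$ contains a translate of each of
\[
[re_\theta]+[se_\phi],\qquad [te_\theta]+[he_\phi],\qquad [p]+[q].
\]
Then
\[
2\mu(K)\ge t\,w(\theta)+s\,w(\phi)+(r-t)\,|p\times e_\theta|+(h-s)\,|q\times e_\phi|.
\]
\end{lem}

\begin{proof}
Put $C=[te_\theta]+[se_\phi]$, $a=(r-t)e_\theta$ and $b=(h-s)e_\phi$. The first two parallelograms are $C+[a]$ and $C+[b]$. Hence the compact convex set $K'=\{z: z+C\subseteq K\}$ contains a translate of $[a]$ and a translate of $[b]$. Since $K'+C\subseteq K$,
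\[
\mu(K)\ge V(K,K'+C)=V(K,C)+V(K,K').
\]
Here $2V(K,C)=t\,w(\theta)+s\,w(\phi)$. For the other term, the third parallelogram gives
\[
V(K,K')\ge V([p],K')+V([q],K')\ge V([p],[a])+V([q],[b]). \qedhere
\]
\end{proof}

We shall find the second and third parallelograms inside one trapezoid. Let $\mathcal Z$ be the trapezoid with vertices $(\pm0.227,\,0)$ and $(\pm0.065,\,0.401)$.

\begin{prop}\label{trap}
Suppose that $K$ contains $\mathcal Z$ and a rhombus of side $\frac13$ whose sides have directions $\psi$ and $\phi$, where $|\psi|\le9.3\dg$ and $|\phi-\psi-90\dg|\le12.5\dg$. Then
\[
6\mu(K)\ge w(\phi)+0.39\,w(\psi)+0.271.
\]
\end{prop}

\begin{proof}
After a reflection in the $y$-axis we may assume $\psi\ge0$. Put $t=0.13$ and $H=0.401$. Then $\mathcal Z$ is described by
\begin{equation}\label{Z}
0\le y\le H,\qquad |x|\le \frac t2+\frac{162}{401}\,(H-y).
\end{equation}
The segment from $(t/2,H)$ to $(t/2,H)-te_\psi$ lies in $\mathcal Z$, and its lowest point has height $H-t\sin\psi$. Translate it by $-he_\phi$, where
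\[
h=\frac{H-t\sin\psi}{\sin\phi}>\frac13 .
\]
Its lowest point now has height $0$. Also $|\cot\phi|\le\tan21.8\dg<0.4<\frac{162}{401}$, so the translation preserves the second condition in \eqref{Z}. Thus $\mathcal Z$ contains a translate of $[te_\psi]+[he_\phi]$.

The trapezoid also contains the parallelogram with vertices $(0.097,0)$, $(0.227,0)$ and $(\pm0.065,H)$. This is a translate of $[p]+[q]$ with $p=(-0.162,H)$ and $q=(t,0)$. We have
\[
|p\times e_\psi|=H\cos\psi+0.162\sin\psi,\qquad
\left(h-\tfrac13\right)|q\times e_\phi|\ge t\left(H-t\sin\psi-\tfrac13\right).
\]
Apply Lemma \ref{three} with $r=s=\frac13$ and multiply by $3$. This gives
\begin{align*}
6\mu(K)&\ge 0.39\,w(\psi)+w(\phi)+0.61\,(H\cos\psi+0.162\sin\psi)\\
&\qquad+0.39\left(H-0.13\sin\psi-\tfrac13\right)\\
&=0.39\,w(\psi)+w(\phi)+0.271+0.04812\sin\psi-0.24461\,(1-\cos\psi).
\end{align*}
The last two terms have a nonnegative sum, because $1-\cos\psi=\tan(\psi/2)\sin\psi$ and $\tan(\psi/2)<0.1$.
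\end{proof}

\section{Lower bound for the area of a convex universal cover}

Let $K$ be a convex universal cover of finite area. It has interior points, so it is bounded. Taking its closure does not change the area, and we may assume that $K$ is compact.

\subsection{The worms and their positions}

We begin with three worms used in \cite{KPS}. The first is the unit segment $\mathcal L$. We rotate $K$ so that it contains a horizontal copy of $\mathcal L$. Then
\begin{equation}\label{L}
w(\theta)\ge|\sin\theta|\quad\text{for all }\theta .
\end{equation}

The second is the worm $\mathcal T$ formed by two sides of an equilateral triangle of side $\frac12$. Choose a copy of this triangle in $K$, and let $\beta\in[-30\dg,30\dg]$ be the direction of one of its sides. Then
\begin{equation}\label{T}
w(\theta)\ge\tau(\theta-\beta)\quad\text{for all }\theta,
\end{equation}
where $\tau$ is the $60\dg$-periodic function with $\tau(u)=\frac12\cos(30\dg-u)$ on $[0\dg,60\dg]$. The function $\tau$ is even and strictly increasing on $[0\dg,30\dg]$. Consequently
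\begin{equation}\label{tau}
\tau(u)\ge\tau(s)\quad\text{whenever}\quad 0\dg\le s\le u\le60\dg-s .
\end{equation}

The third is the broadworm $\mathcal B$, a convex arc of length one whose minimum width is $0.43892\ldots$ \cite{Sc,Za,AP}. It gives
\begin{equation}\label{B}
w(\theta)\ge0.4389\quad\text{for all }\theta .
\end{equation}

Next we construct a flat-topped curve $\mathcal X$. Its sides follow the construction of the broadworm. Paths of a similar shape have been considered as escape paths from isosceles triangles \cite{Gi}. Put
\[
\rho=0.4421,\qquad E=(-0.227,0),\qquad F=(0.227,0),\qquad P=(-0.065,0.401).
\]
Let $G(\alpha)=F+\rho(-\cos\alpha,\sin\alpha)$ parametrize the circle of radius $\rho$ about $F$. We have $|EF|^2=0.206116$ and $|PF|^2=0.246065$. There are tangents to this circle from $E$ and $P$ that touch it at $G(\alpha_1)$ and $G(\alpha_2)$ respectively, where, in radians,
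\begin{align*}
\alpha_1&=\arccos\frac{\rho}{|EF|}=0.2294\ldots,\\
\alpha_2&=\arctan\frac{0.401}{0.292}-\arccos\frac{\rho}{|PF|}=0.4706\ldots.
\end{align*}
The curve $\mathcal X$ runs straight from $E$ to $G(\alpha_1)$, along the circle to $G(\alpha_2)$, straight to $P$, and horizontally to the $y$-axis. It then continues to $F$ along the mirror image of this path. It is a convex arc, and its convex hull contains $\mathcal Z$.

\begin{lem}\label{arch}
The curve $\mathcal X$ has length less than $1$. Its width is at least $0.4421$ across every direction that makes an angle of at least $9.3\dg$ with the line $EF$.
\end{lem}

\begin{proof}
The length is
\begin{multline*}
0.13+2\left(\sqrt{|EF|^2-\rho^2}+\rho(\alpha_2-\alpha_1)+\sqrt{|PF|^2-\rho^2}\right)\\
<0.13+2\,(0.10327+0.10668+0.22498)=0.99986 .
\end{multline*}

For the width, by symmetry it suffices to consider the directions with unit normal $\nu=(-\cos\alpha,\sin\alpha)$, where $0\dg\le\alpha\le80.7\dg$. We find a point $Q$ of $\mathcal X$ with $(Q-F)\cdot\nu\ge\rho$.

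If $\alpha\le\alpha_1$, take $Q=E$, which gives $|EF|\cos\alpha\ge\rho$. If $\alpha_1\le\alpha\le\alpha_2$, take $Q=G(\alpha)$. If $\alpha\ge\alpha_2$, take $Q=P$, which gives $0.292\cos\alpha+0.401\sin\alpha$. This function is concave on $[\alpha_2,80.7\dg]$. It equals $\rho$ at $\alpha_2$ and $0.4429\ldots$ at $80.7\dg$, so it is at least $\rho$ in between.
\end{proof}

The convex hull of a suitably enlarged copy of $\mathcal X$, of length one, contains $\mathcal X$. Hence $K$ contains a copy of $\mathcal X$.

Finally, for $0\dg\le\gamma\le12.5\dg$, let $\mathcal U_\gamma$ be the convex worm made of three segments of length $\frac13$, with both interior angles equal to $90\dg+\gamma$. The worm $\mathcal U_0$ is the square worm of \cite{KS}, and $\mathcal U_{7.5\dg}$ is used in \cite{Ke}. We record the position of $\mathcal U_\gamma$ by a rhombus in its convex hull.

\begin{defin}
Let $0\dg\le\gamma\le12.5\dg$ and $-\gamma\le x\le45\dg-\gamma/2$, and put
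\[
\mathcal R(\gamma,x)=\left[\tfrac13e_{\gamma+x}\right]+\left[\tfrac13e_{90\dg+x}\right].
\]
The pair $(\gamma,x)$ \emph{occurs} if $K$ contains a translate of $\mathcal R(\gamma,x)$ or of its mirror image in the horizontal axis. We call $\gamma$ \emph{low} if $(\gamma,x)$ occurs for some $x\le0\dg$, and \emph{high} if $(\gamma,x)$ occurs for some $x\ge0\dg$.
\end{defin}

Reflecting $K$ in the horizontal axis preserves \eqref{L} and \eqref{B}, replaces $\beta$ by $-\beta$ in \eqref{T}, and does not change which pairs occur. We shall make this reflection whenever it is convenient.

\begin{lem}\label{closed}
The low angles and the high angles form two closed sets whose union is $[0\dg,12.5\dg]$. The angle $0\dg$ is high.
\end{lem}

\begin{proof}
Place $\mathcal U_\gamma$ in $K$. After a reflection, its middle segment has a direction $\theta\in[0\dg,90\dg]$. Its legs have directions $\theta\pm(90\dg-\gamma)$. Its convex hull is a trapezoid whose parallel sides have lengths $\frac13$ and $\frac13(1+2\sin\gamma)$, so it contains the rhombus spanned by the middle segment and either leg. In particular, $K$ contains a rhombus of side $\frac13$ with directions $\theta$ and $\theta+90\dg-\gamma$.

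If $\theta\le45\dg+\gamma/2$, this rhombus is a translate of $\mathcal R(\gamma,\theta-\gamma)$. Otherwise its mirror image is a translate of $\mathcal R(\gamma,90\dg-\theta)$. In both cases the second parameter lies in the permitted range, so $\gamma$ is low or high. For $\gamma=0\dg$ that range contains no negative value, so $0\dg$ is high.

Since $K$ and the range of parameters are compact, the pairs that occur form a compact set. The low angles and the high angles are projections of closed subsets of this set, so both sets are closed.
\end{proof}

\subsection{Bounding the area}

By Lemma \ref{one} and \eqref{B}, a rhombus of side $\frac13$ in $K$ with a side of direction $\phi$ gives $6\mu(K)\ge w(\phi)+0.4389$. The curve $\mathcal X$ improves this constant.

\begin{prop}\label{gain}
Suppose that $K$ contains a rhombus of side $\frac13$ whose sides have directions $\theta$ and $\phi$, and whose angles differ from $90\dg$ by at most $12.5\dg$. Then
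\[
6\mu(K)\ge w(\phi)+0.4421 .
\]
\end{prop}

\begin{proof}
If $w(\theta)\ge0.4421$, use Lemma \ref{one}. Otherwise take a copy of $\mathcal X$ in $K$. By Lemma \ref{arch}, its chord $EF$ makes an angle less than $9.3\dg$ with the direction $\theta$. Proposition \ref{trap} therefore applies in the coordinates of this copy. Together with \eqref{B} it gives
\[
6\mu(K)\ge w(\phi)+0.39\cdot0.4389+0.271=w(\phi)+0.442171. \qedhere
\]
\end{proof}

From now until the proof of Theorem \ref{main} we assume that
\begin{equation}\label{H}
\mu(K)\le0.24 .
\end{equation}

\begin{lem}\label{basic}
Under \eqref{H} we have $|\beta|<13.8\dg$. If $(\gamma,x)$ occurs, then $|x|>3.7\dg$ and
\begin{equation}\label{key}
w(\pm(\gamma+x))+\cos x\le1.44,
\end{equation}
where the sign is $+$ if $K$ contains a translate of $\mathcal R(\gamma,x)$, and $-$ if it contains a translate of the mirror image.
\end{lem}

\begin{proof}
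Lemma \ref{one}, applied to $\mathcal L$ with $s=0$, gives $\tau(\beta)\le w(0)\le0.48$. Since $\tau(13.8\dg)=0.4801\ldots$, the first claim follows.

By \eqref{L}, $w(\pm(90\dg+x))\ge\cos x$. Lemma \ref{one} now gives \eqref{key}. Proposition \ref{gain} gives $\cos x\le1.44-0.4421=0.9979$, whereas $\cos3.7\dg=0.99791\ldots>0.9979$.
\end{proof}

The remaining estimates involve five functions of one angle:
\begin{itemize}
\item $f_1(u)=\sin(18.6\dg+u)+\cos18.6\dg+3\cos u$,
\item $f_2(u)=\frac12\cos(31.5\dg-u)+\cos u$,
\item $f_3(u)=\frac12\cos(28.5\dg-u)+\cos u$,
\item $f_4(u)=\frac12\cos(31.3\dg-u)+\cos u$,
\item $f_5(u)=\sin(12.5\dg+u)+\cos u$.
\end{itemize}
Each is concave on the interval shown below, so its minimum there is attained at an endpoint. The endpoint values are rounded down.
\[
\begin{array}{c|c|c|c}
 & \text{interval} & \text{left value} & \text{right value}\\ \hline
f_1 & [3.7\dg,\,12.5\dg] & 4.3209 & 4.3931\\
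f_2 & [3.7\dg,\,12.5\dg] & 1.4402 & 1.4490\\
f_3 & [3.7\dg,\,18.6\dg] & 1.4518 & 1.4403\\
f_4 & [3.7\dg,\,17\dg] & 1.4410 & 1.4408\\
f_5 & [17\dg,\,38.75\dg] & 1.4487 & 1.5597
\end{array}
\]
Thus, on these intervals, $f_1>4.32$ and $f_2,f_3,f_4,f_5>1.44$.

\begin{prop}\label{end}
Under \eqref{H}, the angle $12.5\dg$ is not high.
\end{prop}

\begin{proof}
Suppose that it is. After a reflection, $K$ contains a translate of $\mathcal R(12.5\dg,x)$ with $3.7\dg<x\le38.75\dg$. Put $a=12.5\dg+x$. We contradict \eqref{key} in two cases.

\medskip\noindent\textbf{Case 1:} $x\ge17\dg$.

By \eqref{L}, $w(a)+\cos x\ge f_5(x)>1.44$.

\medskip\noindent\textbf{Case 2:} $x<17\dg$.

Since $|\beta|<13.8\dg$, we have
\[
x-1.3\dg<a-\beta<x+26.3\dg<60\dg-(x-1.3\dg).
\]
By \eqref{T} and \eqref{tau}, $w(a)+\cos x\ge\tau(x-1.3\dg)+\cos x=f_4(x)>1.44$.
\end{proof}

\begin{prop}\label{both}
Under \eqref{H}, no angle $\gamma\in[0\dg,12.5\dg]$ is both low and high.
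\end{prop}

\begin{proof}
Suppose that $\gamma$ is both. After a reflection, $K$ contains a translate of $\mathcal R(\gamma,x)$ with $3.7\dg<x\le45\dg-\gamma/2$. In addition, a pair $(\gamma,-y)$ occurs with $3.7\dg<y\le\gamma$. By \eqref{key} there is a direction $\theta$ such that
\begin{equation}\label{low}
|\theta|=\gamma-y<8.8\dg,\qquad w(\theta)+\cos y\le1.44 .
\end{equation}

\medskip\noindent\textbf{Case 1:} $x\ge18.6\dg$.

We show that $\mathcal R(\gamma,x)$ is too wide across $\theta$. Define
\[
g(z)=\sin(\gamma+z)+\cos z=2\sin\left(45\dg+\tfrac\gamma2\right)\cos\left(45\dg-\tfrac\gamma2-z\right).
\]
The width of the rhombus across $\theta$ is $\frac13\left(|\sin(\gamma+x-\theta)|+|\cos(x-\theta)|\right)$, so $3w(\theta)\ge g(x-\theta)$. Put $z_0=18.6\dg-(\gamma-y)$, and note that $0\dg<z_0\le18.6\dg$. We have
\[
\left|45\dg-\tfrac\gamma2-(x-\theta)\right|\le\left(45\dg-\tfrac\gamma2-x\right)+|\theta|\le45\dg-\tfrac\gamma2-z_0<90\dg .
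\]
Therefore
\[
3w(\theta)\ge g(z_0)=\sin(18.6\dg+y)+\cos z_0\ge\sin(18.6\dg+y)+\cos18.6\dg .
\]
It follows that $3\,(w(\theta)+\cos y)\ge f_1(y)>4.32$, contrary to \eqref{low}.

\medskip\noindent\textbf{Case 2:} $x<18.6\dg$.

We first locate the triangle. By \eqref{T}, \eqref{low} and the inequality $f_2(y)>1.44$,
\[
\tau(\theta-\beta)\le1.44-\cos y<\tau(y-1.5\dg).
\]
Since $|\theta-\beta|<8.8\dg+13.8\dg<30\dg$, this forces $|\theta-\beta|<y-1.5\dg$. As $|\theta|=\gamma-y$, we obtain
\[
|\beta|<\gamma-1.5\dg .
\]

Now put $a=\gamma+x$. By \eqref{L} and \eqref{key}, $\sin a\le1.44-\cos18.6\dg<\frac12$, so $a<30\dg$. Hence
\[
x+1.5\dg<a-\beta<a+\gamma-1.5\dg=2a-(x+1.5\dg)<60\dg-(x+1.5\dg).
\]
By \eqref{T} and \eqref{tau},
\[
w(a)+\cos x\ge\tau(x+1.5\dg)+\cos x=f_3(x)>1.44,
\]
contrary to \eqref{key}.
\end{proof}

\begin{thm}\label{main}
Every convex set that contains a congruent copy of each plane curve of length one has area greater than $0.24$. The same conclusion holds if the set is only required to contain a congruent copy of each convex arc of length one.
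\end{thm}

\begin{proof}
Suppose that \eqref{H} holds. By Lemma \ref{closed}, the low angles and the high angles are closed sets that cover $[0\dg,12.5\dg]$, and $0\dg$ is high. By Proposition \ref{end}, $12.5\dg$ is low. Thus both sets are nonempty, and by Proposition \ref{both} they are disjoint. This is impossible, because an interval is connected.

The only curves we used are $\mathcal L$, $\mathcal T$, $\mathcal B$, $\mathcal X$ and the $\mathcal U_\gamma$. All of them are convex arcs, which proves the second statement.
\end{proof}

\begin{rem}
We have not determined the least area of a convex universal cover, and we do not claim that $0.24$ is sharp. By Theorem \ref{main} and \cite{Ke}, the least area lies between $0.24$ and $0.24634$. Our argument makes no use of nonconvex worms, such as the zigzag in \cite{Ke}, and these are a natural place to look for a further gain.
\end{rem}

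\end{document}
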